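\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Norm}{N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diam}[1]{{\langle #1\rangle}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
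\newcommand{\cO}{\mathcal{O}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rG}{\mathrm{G}}\newcommand{\rH}{\mathrm{H}}\newcommand{\rI}{\mathrm{I}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}\newcommand{\fr}{\mathfrak{r}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\GG}{\mathbb{G}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\one}{\mathbf{1}}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

\title[Weight $1$ Hilbert Hecke algebras at ramified primes]{Weight $1$ Hilbert Hecke algebras at ramified primes, in degree zero and in higher coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fp$ be any prime above $p$ of a totally real field. We show that the pseudo-representation over the full Hecke algebra of mod $p^n$ Hilbert modular forms of weight $1$ at $\fp$ and level prime to $p$ is unramified at $\fp$. This removes the hypothesis $p-1\nmid e_\fp$ from a theorem of Deo, Dimitrov and Wiese. We then treat mod $p$ coherent cohomology in all degrees, again for every $p$ and every ramification index. Up to a nilpotent ideal of bounded exponent, the pseudo-representation restricts at $\fp$ to the expected unramified one, and it is unramified at $\fp$ wherever Frobenius has distinct eigenvalues. In parallel weight $1$, with distinct eigenvalues and under the Taylor--Wiles hypothesis, we remove the nilpotent ideal and allow coefficients modulo $p^n$.
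\end{abstract}

\maketitle

\section*{Introduction}

The method of Calegari and Geraghty \cite{CG} for proving $R=\TT$ theorems in weight $1$ depends on a local statement: Galois representations attached to torsion classes of weight $1$ and level prime to $p$ should be unramified at $p$. Over $\QQ$ this is known by the work of Wiese \cite{Wi}, Calegari--Geraghty \cite{CG} and Calegari--Specter \cite{CS}.

Let $F$ be a totally real field of degree $d\geqslant2$, with ring of integers $\fo$. For Hilbert modular forms of parallel weight $1$, the first results are due to Dimitrov--Wiese \cite{DW} and Emerton--Reduzzi--Xiao \cite{ERX2}. Deo, Dimitrov and Wiese \cite{DDW} proved unramifiedness at every $\fp\mid p$ for the cuspidal Hecke algebra. For the full Hecke algebra they assume that $p-1$ does not divide the ramification index $e_\fp$, which excludes $p=2$ altogether. Mod $p$ forms having weight $1$ at $\fp$ only were studied by De Maria \cite{DM} and, for $p$ unramified in $F$ and without parity condition, by Kansal--Levin--Savitt \cite{KLS}.

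When $d\geqslant2$ the method of \cite{CG} needs all degrees of coherent cohomology. In \cite{ERX2} this is achieved for $d=2$ and $p>3$ inert, when the residual representation has large image and distinct Frobenius eigenvalues at $p$. For general $d$ it is conjectured there that the cohomology is killed by a power, depending only on $d$, of the ideal defining the unramified locus.

This article deals with both questions, with no assumption on the ramification of $p$ in $F$. Let $\cO$ be the ring of integers of a large finite extension $K/\QQ_p$, with uniformiser $\varpi$ and residue field $\FF$. Let $\Gamma\subset\GL_2(\widehat\fo)$ be an open subgroup containing $\GL_2(\fo\otimes\ZZ_p)$. Let $S$ be a finite set of primes containing those above $p$ and those at which $\Gamma$ is not maximal, and put $\bT=\cO[T_\fq,\diam\fq]_{\fq\notin S}$. A continuous pseudo-representation $P=(\tr P,\det P)$ of $\rG_F$ of degree $2$ with values in a $\bT$-algebra is called \emph{Hecke compatible} if it is unramified outside $S$ and $P(\Frob_\fq)=(T_\fq,\diam\fq)$ for all $\fq\notin S$.

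Let $\Sigma=\coprod_{\fp\mid p}\Sigma_\fp$ be the set of embeddings of $F$ in $K$. For a weight $k\in\ZZ^\Sigma$ with odd entries, let $\omega^k$ be the automorphic line bundle, normalised so that the $\diam\fq$ have finite order. Let $\TT_k$ be the image of $\bT$ in the endomorphisms of the module of all, not necessarily cuspidal, Hilbert modular forms of weight $k$ and level $\Gamma$ with coefficients in $K/\cO$.

\begin{thm}\label{thm:zero}
Let $\fp\mid p$ and assume that $k_\sigma=1$ for all $\sigma\in\Sigma_\fp$. Then $\TT_k$ carries a Hecke compatible pseudo-representation $P$. It is unramified at $\fp$ and $P(\Frob_\fp)=(T_\fp,\diam\fp)$. In particular $T_\fp\in\TT_k$.
\end{thm}

In parallel weight $1$ this is \cite[Thm.~0.1]{DDW} with the condition on $e_\fp$ deleted. For the higher degrees we take $\Gamma$ neat. Let $X^\tor$ be a smooth toroidal compactification of the Pappas--Rapoport model of level $\Gamma$, with boundary $D$.

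\begin{thm}\label{thm:all}
There is an integer $c$, depending only on $d$, with the following property. Let $\fp$ and $k$ be as in Theorem~\ref{thm:zero}, and let $\overline\TT$ be the algebra generated by $\bT$ and $T_\fp$ on
\[\rH^\bullet(X^\tor_\FF,\omega^k)\oplus\rH^\bullet(X^\tor_\FF,\omega^k(-D)).\]
Then there are an ideal $\cN\subset\overline\TT$ with $\cN^c=0$ and a Hecke compatible pseudo-representation $P$ over $\overline\TT/\cN$ such that
\begin{enumerate}[(i)]
\item the restriction of $P$ to $\rG_{F_\fp}$ is unramified and $P(\Frob_\fp)=(T_\fp,\diam\fp)$;
\item $\big(T_\fp^2-4\diam\fp\big)\big(\tr P(\gamma h)-\tr P(\gamma)\big)=0$ for all $\gamma\in\rG_F$ and $h\in\rI_\fp$.
\end{enumerate}
In particular, $P$ is unramified at $\fp$ after localisation at any maximal ideal where $\Frob_\fp$ has distinct eigenvalues.
\end{thm}

Here $p=2$ and Eisenstein ideals are allowed. For distinct eigenvalues, which is the setting of \cite{ERX2}, this proves the conjecture of that paper with coefficients in $\FF$. Since $c$ is independent of the level, patching then extends \cite[Thm.~1.1]{ERX2} from inert primes of quadratic fields to arbitrary odd primes of all totally real fields.

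\begin{thm}\label{thm:exact}
Let $p>2$ and $k=(1,\dots,1)$. Let $\TT$ be the image of $\bT$ in the endomorphisms of $\bigoplus_n\rH^\bullet(X^\tor_{\cO/\varpi^n},\omega^k)$, and let $\fm\subset\TT$ be a maximal ideal with residual representation $\rhobar$. Assume that $\rhobar|_{\rG_{F(\zeta_p)}}$ is absolutely irreducible, with projective image different from $A_5$ if $p=5$. Assume that $\rhobar(\Frob_\fp)$ has distinct eigenvalues for every $\fp\mid p$. Then there is a representation $\rho_\fm:\rG_F\to\GL_2(\TT_\fm)$ such that, for every $\fq\notin S$ and every $\fq\mid p$, it is unramified at $\fq$ and $\rho_\fm(\Frob_\fq)$ has trace $T_\fq$ and determinant $\diam\fq$.
\end{thm}

One expects the conclusion of Theorem~\ref{thm:zero} to hold in every degree with no further hypothesis. We do not prove this. In positive degree we cannot remove the factor $T_\fp^2-4\diam\fp$, and we remove $\cN$ only in the situation of Theorem~\ref{thm:exact}.

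The proofs use the doubling method of \cite{Wi,CG}, in the form given to it in \cite{CS,DDW}. The hard step in \cite{DDW} is the injectivity of the doubling map, obtained there from $\Theta$-operators. We replace it by the short Lemma~\ref{lem:V}. The map can really have a kernel when $p-1$ divides $e_\fp$. This does no harm, because the kernel contains no cuspform, whereas the elements measuring ramification send every form to a cuspform.

In higher degree we let the Hecke correspondence at $\fp$ act on cohomology with coefficients in bundles built from the $p$-divisible group. The doubled cohomology appears when the coefficient is a part of the Hopf algebra of $A[\fp]$. Playing the Hodge filtration against the conjugate filtration, we break it into a bounded number of pieces of large regular weight, each attached to a subset of $\Sigma_\fp$. This shape is suggested by the higher Hida theory of Boxer--Pilloni \cite{BP} (see \cite{Gr} for split primes) and by the dicing filtration of \cite{DKS}. Each piece lives in a single degree, and so lifts to characteristic $0$, because the iterated correspondence lands in a cycle of the kind introduced by Tian--Xiao \cite{TX}. Throughout we rely on Diamond's results on the Iwahori level model \cite{Di1,Di2}.

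\subsection*{Notation}
We fix $\fp\mid p$ and put $q=\Norm(\fp)$, $g=\#\Sigma_\fp$ and $\Sigma^\fp=\Sigma\setminus\Sigma_\fp$. We fix a totally positive $\varpi_\fp\in\fo$ which is a uniformiser at $\fp$ and a unit at the other primes above $p$. Frobenius elements are arithmetic. A pseudo-representation $P$ of $\rG_F$ is \emph{unramified at $\fp$} if $\det P(h)=1$ and $\tr P(\gamma h)=\tr P(\gamma)$ for all $\gamma\in\rG_F$ and $h\in\rI_\fp$. The diamond operators factor through a ray class group of modulus prime to $p$, so we may regard $\diam\fp$ as an element of $\bT$. We write $\cO_n=\cO/\varpi^n$, and a subscript $n$ denotes base change to $\cO_n$. Our statements are insensitive to enlarging $\cO$, and we do so freely.

For an embedding $\tau$ into $\FF$ of the residue field of a prime above $p$, of ramification index $e$, we number the elements of $\Sigma$ above $\tau$ as $(\tau,1),\dots,(\tau,e)=\widetilde\tau$. Let $\phi$ be the Frobenius of $\FF$. For $\sigma=(\tau,i)$ we put
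\[(\sigma',n_\sigma)=\begin{cases}((\tau,i-1),\,1)&\text{if }i>1,\\((\phi^{-1}\circ\tau,e),\,p)&\text{if }i=1.\end{cases}\]
Thus $\sigma\mapsto\sigma'$ permutes $\Sigma_\fp$ cyclically, and $\prod_{\sigma\in\Sigma_\fp}n_\sigma=q$. We identify $\Sigma$ with the standard basis of $\ZZ^\Sigma$. We write $l=l_\fp+l^\fp$ for the decomposition of a vector according to $\Sigma_\fp\sqcup\Sigma^\fp$, and put $\one=\sum_{\sigma\in\Sigma_\fp}\sigma$. A statement holds for \emph{sufficiently divisible} $N$ if it holds for all positive multiples of some integer, which may depend on all data chosen before.

\section{Hilbert modular classes in finite characteristic}

In this section and the next, $\Gamma$ is neat.

\subsection{Splitting models and Hasse invariants}\label{ss:models}
Let $X$ be the Pappas--Rapoport model over $\cO$. Let $j:X\to X^{\min}$ be its minimal compactification and $\varrho:X^\tor\to X^{\min}$ the natural map (see \cite[\S2]{Di1} and \cite[\S2]{Di2}). The scheme $X$ is smooth. It is a quotient of a fine moduli space of quasi-polarised abelian schemes $A$ with $\fo$-action, level structure, and filtrations $\cF_\tau^\bullet$ of the components $\omega_{A,\tau}$ of the Hodge bundle. We construct sheaves on the fine moduli space. Those of which we take cohomology descend to $X$, because $\Gamma\cap\fo^\times$ acts trivially on them.

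For $\sigma=(\tau,i)$, let $\cH_\sigma$ be the rank $2$ subbundle of $\cH^1_{\mathrm{dR}}(A)_\tau/\cF_\tau^{i-1}$ on which $\fo$ acts through $\sigma$. With $\omega_\sigma=\cF^i_\tau/\cF^{i-1}_\tau$ and $\eta_\sigma=\cH_\sigma/\omega_\sigma$, there are exact sequences
\begin{align}
&0\to\omega_\sigma\to\cH_\sigma\to\eta_\sigma\to0&&\text{over }\cO,\label{eq:hodge}\\
&0\to\eta_{\sigma'}^{n_\sigma}\to\cH_\sigma\to\omega_{\sigma'}^{n_\sigma}\to0&&\text{over }\FF.\label{eq:conj}
\end{align}
For $i>1$ the maps in \eqref{eq:conj} are the inclusion and multiplication by the uniformiser. For $i=1$ they are Frobenius, and Verschiebung preceded by division by the $(e-1)$-st power of the uniformiser (see \cite[\S3]{RX}). Both sequences are functorial for isogenies respecting the filtrations.

The composite $h_\sigma:\omega_\sigma\to\omega_{\sigma'}^{n_\sigma}$ is the generalised Hasse invariant. Its divisor $Z_\sigma$ is smooth and proper, and these divisors meet transversally \cite[Thm.~3.10]{RX}. Their complement is the ordinary locus, over which \eqref{eq:hodge} and \eqref{eq:conj} split each other. Over $Z_\sigma$ the two subbundles coincide, which gives an isomorphism $b_\sigma:\omega_\sigma\simeq\eta_{\sigma'}^{n_\sigma}$.

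Put $\delta_\sigma=\omega_\sigma\otimes\eta_\sigma$ and $\lambda_\sigma=\omega_\sigma\otimes\eta_\sigma^{-1}$. For $l\in\ZZ^\Sigma$ put
\[\omega(l)=\bigotimes_{\sigma\in\Sigma}\eta_\sigma^{-1}\otimes\lambda^l,\qquad\lambda^l=\bigotimes_{\sigma\in\Sigma}\lambda_\sigma^{l_\sigma}.\]
This is the bundle $\omega^k$ with $k_\sigma=1+2l_\sigma$. On it, $T_\fq$ is the sum of the pull-backs along the $\Norm(\fq)+1$ isogenies of type $\fq$, and $\diam\fq$ is $\Norm(\fq)$ times the pull-back along $A\to A/A[\fq]$. For $l=0$ these are the usual operators in parallel weight $1$.

The quasi-polarisation trivialises $\delta_\sigma$ up to a unit of $\cO$. So $\delta_\sigma^N$ is Hecke equivariantly trivial on $X_n$ for sufficiently divisible $N$. When $p$ is nilpotent, a section of a line bundle given modulo a nilpotent ideal has a canonical lift after being raised to a high power of $p$. Hence, for sufficiently divisible $x$, the power $h_\sigma^{2x}$ is a section of $\lambda^{x(n_\sigma\sigma'-\sigma)}$ over $X_n$. Likewise $b_\sigma^{2x}$ trivialises $\lambda^{x(n_\sigma\sigma'+\sigma)}$ over a given thickening of $Z_\sigma$. For $I\subset\Sigma^\fp$, a \emph{stratum of type $I$} is a subscheme of $X_n$ defined by such sections $h_\sigma^{2x_\sigma}$, $\sigma\in I$.

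Put $\kappa_{(\tau,i)}=C+i$ with $C$ large. The determinant of the Hodge bundle is ample on the minimal compactification of the Deligne--Pappas model, and $X$ is closed in a flag bundle over that model. So for sufficiently divisible $N$ the bundle $\lambda^{N\kappa}$, trivialised near $D$ by Hasse invariants, descends to an ample bundle on $X_n^{\min}$. Moreover
\begin{equation}\label{eq:kappa}
0<\kappa_{\sigma'}<n_\sigma\kappa_\sigma\quad\text{for all }\sigma\in\Sigma.
\end{equation}
After scaling and perturbing $\kappa$, we may also assume that it is not parallel. For an automorphic line bundle $\cG$ one has $\varrho_*\cG=j_*\cG$, and $R^i\varrho_*\cG(-D)=0$ for $i>0$ (see \cite[\S8]{La}). Serre's theorem gives, for sufficiently divisible $N$,
\begin{equation}\label{eq:serre}
\rH^i(X_\FF^\tor,\cG\otimes\lambda^{N\kappa}(-D))=0\quad\text{for }i>0.
\end{equation}

\subsection{The Hecke operator at $\fp$ with coefficients}\label{ss:pairs}
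Let $Y$ be the model of Iwahori level at $\fp$. It classifies isogenies $\psi:A_0\to A_1$ of degree $q$ which respect the filtrations and have kernel $H\subset A_0[\fp]$. Let $\pi_0,\pi_1:Y\to X$ be the projections. They are proper, and they extend to maps of minimal compactifications which are finite near the cusps.

For $\sigma\in\Sigma_\fp$, let $t_\sigma$ and $s_\sigma$ be the maps induced by $\psi^*$ on $\omega_\sigma$ and on $\eta_\sigma$. We view them as local generators of invertible ideals, and put $t=\prod t_\sigma$ and $s=\prod s_\sigma$. \'Etale locally, $Y$ is smooth over the scheme defined by the equations $s_\sigma t_\sigma=\sigma(\varpi_\fp)$. So $Y$ is flat over $\cO$, and $Y_\FF$ is the reduced union of the smooth schemes
\[Y_J=\{t_\sigma=0\text{ for }\sigma\in J,\ s_\sigma=0\text{ for }\sigma\in\Sigma_\fp\setminus J\},\qquad J\subset\Sigma_\fp.\]
The map $\psi^*$ identifies $\pi_1^*\omega(0)$ with $s^{-1}\pi_0^*\omega(0)$. We use the following form of \cite[Thms.~A and C]{Di1} and of the saving trace defined there.

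\begin{thm}[Diamond]\label{thm:diamond}
The direct images under $\pi_0$ of $\cO_Y$ and of $s^{-1}\cO_Y=q^{-1}t\,\cO_Y$ are locally free, and their higher direct images vanish. The trace on the generic fibre maps $\pi_{0*}(s^{-1}\cO_Y)$ into $\cO_X$.
\end{thm}

A \emph{pair} is a vector bundle $\cV$ on $X$, on $X_n$ or on a stratum, together with a map $\varphi:\pi_1^*\cV\to\pi_0^*\cV$. It is \emph{null} if $\varphi=0$. All our pairs, and all maps between them, are compatible with the Hecke operators prime to $p$. For a pair over $\cO_n$ we put
\[\rH^i(\cV)=\rH^i\big(X_n^{\min},j_*(\omega(0)\otimes\cV)\big).\]
This module is finite, as the cusps have codimension $d\geqslant2$. It has an endomorphism $T$: pull back by $\pi_1$, apply $\varphi$, and take the trace. The last step uses Theorem~\ref{thm:diamond} and the projection formula. That formula also applies on strata, which are Tor-independent of $\pi_0$ and $\pi_1$. Indeed, by the Serre--Tate theorem the complete local rings split into factors indexed by the primes above $p$, and $\pi_0,\pi_1$ only affect the factor at $\fp$.

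The \emph{unit part} of a module is its largest direct summand on which $T$ is invertible. We denote that of $\rH^i(\cV)$ by $\Phi^i(\cV)$ and put $\Phi=\bigoplus_i\Phi^i$. Unit parts are regarded as $\bT[U]$-modules, with $U$ acting as $T$. Null pairs have $\Phi=0$. A short exact sequence of pairs which splits, as a sequence of sheaves, over the ordinary locus stays exact under $j_*$. It therefore gives a long exact sequence for the $\Phi^i$. All sequences used below are of this kind.

The bundles $\omega_\sigma,\eta_\sigma,\cH_\sigma$ are given the map $\varphi=\psi^*$. For $\sigma\in\Sigma^\fp$ it is an isomorphism. The bundle $\lambda^l$ is given the integral map $\varphi=\prod_{\sigma\in\Sigma_\fp}\sigma(\varpi_\fp)^{|l_\sigma|}\psi^*$. If $l_\fp=0$, then $T=T_\fp$.

Call $m\in\ZZ_{\geqslant0}^{\Sigma_\fp}$ \emph{balanced} if $\prod\sigma^{m_\sigma}$ is trivial as a character $(\fo/\fp)^\times\to\FF^\times$. For such $m$ and $J\subset\Sigma_\fp$ we have a pair over $\FF$
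\[\cR_J^m=\bigotimes_{\sigma\in\Sigma_\fp\setminus J}\omega_\sigma^{m_\sigma}\otimes\bigotimes_{\sigma\in J}\eta_\sigma^{m_\sigma}.\]
Since $s_\sigma t_\sigma=0$ over $\FF$, a tensor product involving both $\omega_\sigma$ and $\eta_\sigma$, for some $\sigma\in\Sigma_\fp$, is null. The map $\psi^*$ multiplies the trivialisation of $\delta_\sigma$ by $\sigma(\varpi_\fp)$. So if $\mu\in\ZZ^{\Sigma_\fp}$ is negative on $J$ and positive elsewhere, and $N$ is sufficiently divisible, there is an isomorphism of pairs over $\FF$
\begin{equation}\label{eq:twist}
\lambda^{N\mu}\simeq\cR_J^{2N|\mu|},\qquad\text{where }|\mu|=(|\mu_\sigma|)_\sigma.
\end{equation}

\subsection{The boundary}
Let $\cG=\omega(0)\otimes\cV$ be an automorphic line bundle. The trace extends to toroidal compactifications \cite{Di2}, so $T$ acts on the cohomology of $\cG$, of $\cG(-D)$ and of $\cG|_D$. By the properties of $\varrho$ recalled above, we have equivariant long exact sequences
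\begin{equation}\label{eq:boundary}
\begin{aligned}
&\cdots\to\rH^i(X_n^\tor,\cG(-D))\to\rH^i(X_n^\tor,\cG)\to\rH^i(D_n,\cG)\to\cdots,\\
&\cdots\to\rH^i(X_n^\tor,\cG(-D))\to\rH^i(\cV)\to B^i\to\cdots,
\end{aligned}
\end{equation}
where $B^0=\rH^0(D_n,\cG)$ and $B^i=0$ for $i>0$.

\begin{lem}\label{lem:boundary}
Let $l\in\ZZ^{\Sigma^\fp}$.
\begin{enumerate}[(i)]
\item Each of $\rH^0(D_n,\omega(l))$ and $\rH^\bullet(D_\FF,\omega(l))$ has two commuting continuous actions $\chi_1,\chi_2$ of $\rG_F^{\mathrm{ab}}$, unramified outside $S\setminus\{\fp\}$, such that $T_\fq=(\chi_1+\chi_2)(\Frob_\fq)$ and $\diam\fq=\chi_1\chi_2(\Frob_\fq)$ for $\fq\notin S\setminus\{\fp\}$.
\item Let $m\geqslant\one$ be balanced. The unit part of $\rH^\bullet(D_\FF,\omega(l)\otimes\cR_J^m)$ is either zero, or isomorphic to $\rH^\bullet(D_\FF,\omega(l))$ with $U$ acting as $\chi_1(\Frob_\fp)$ or as $\chi_2(\Frob_\fp)$.
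\end{enumerate}
\end{lem}

\begin{proof}
Consider a cusp with Tate object $\mathrm{Tate}(\fa,\fb)=(\GG_m\otimes\fa^*)/\mathbf q^\fb$. The corresponding part of $D$ is the quotient of a union of toric varieties by a group of units $E$ acting freely, and this union has the coherent cohomology of a point. On it, up to fixed factors, $\omega_\sigma$ and $\eta_\sigma$ are the constant bundles obtained from $\fa$ and $\fb^*$ through $\sigma$, and $\omega(0)$ is given by $\bigwedge^d_\ZZ\fb$.

For an ideal $\fr$ prime to $S\setminus\{\fp\}$, define two automorphisms of $\rH^0(D_n,\omega(l))$. Let $\chi_1(\fr)$ be the pull-back along $\mathrm{Tate}(\fa,\fb)\to\mathrm{Tate}(\fr\fa,\fb)$. Let $\chi_2(\fr)$ be $\Norm(\fr)$ times the pull-back along $\mathrm{Tate}(\fa,\fb)\to\mathrm{Tate}(\fa,\fr^{-1}\fb)$; the factor $\Norm(\fr)$ cancels the effect on $\bigwedge^d_\ZZ\fb$. These operators commute and are multiplicative in $\fr$. Among the isogenies of type $\fq$, one is of the first kind and $\Norm(\fq)$ are of the second kind. This gives the formulas for $T_\fq$ and $\diam\fq$, including for $\fq=\fp$.

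Suppose that $\fr=(\alpha)$, with $\alpha$ totally positive and close to $1$ at $S\setminus\{\fp\}$. Then the two operators are the scalars $\prod_{\sigma\in\Sigma^\fp}\sigma(\alpha)^{\pm l_\sigma}$, which equal $1$ in $\cO_n$. Class field theory gives (i) in degree $0$.

Over $\FF$, a cusp contributes the cohomology of $E$ with values in a character. This vanishes unless the character is trivial, in which case it is $\rH^0\otimes\rH^\bullet(E,\FF)$. The degeneracy maps at primes where $\Gamma$ is maximal preserve $E$ and the covering with group $E$. So the Hecke operators commute with cup product by $\rH^\bullet(E,\FF)$, and (i) follows in all degrees.

If $J=\emptyset$, then $\cR_J^m$ is trivialised at the cusp by any generator of $\fa/\fp\fa$, and the choice is irrelevant because $m$ is balanced. Then $\varphi$ is the identity for isogenies of the second kind and zero for the first kind. If $J=\Sigma_\fp$, the same holds with $\fb^*$ in place of $\fa$ and the two kinds exchanged. For other $J$, the map $\varphi$ vanishes near the cusps. This proves (ii).
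\end{proof}

\subsection{Goren--Oort cycles and a vanishing theorem}

\begin{lem}\label{lem:cycle}
Let $J\subset\Sigma_\fp$ have cardinality $a$, with $0<a\leqslant g/2$. There are a closed subset $W\subset X_\FF$ and a vector $\mu\in\ZZ^\Sigma$ with the following properties.
\begin{enumerate}[(i)]
\item $W$ is proper, has codimension at least $a$, and is locally the zero set of $a$ functions.
\item $Y_J$ is proper and, with $\pi_0,\pi_1$ restricted to $Y_J$, one has $(\pi_0\pi_1^{-1})^a(X_\FF)\subset W$. The same holds for $Y_{\Sigma_\fp\setminus J}$ with $\pi_0$ and $\pi_1$ exchanged.
\item $\lambda^\mu$ is ample on $W$, and $\mu$ is negative on $J$ and positive on $\Sigma\setminus J$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=e_\fp$, fix an embedding $\tau$ of $\fo/\fp$, and put $\sigma_{ue+i}=(\phi^u\circ\tau,i)$ for $u\in\ZZ$ and $1\leqslant i\leqslant e$. Then $\sigma_n'=\sigma_{n-1}$, and $J$ becomes a $g$-periodic subset of $\ZZ$.

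Take a point of the moduli space with values in a perfect ring, with Dieudonn\'e module $(\mathbb D,\mathsf F,\mathsf V)$. The preimages of the $\cF^i_\tau$ form a chain of lattices from $p\mathbb D_\tau$ to $\mathsf V\mathbb D_{\phi\circ\tau}$. Applying $\mathsf F^{-u}$ to the chain for $\phi^u\circ\tau$ and concatenating, we get a chain $(\Lambda_n)_{n\in\ZZ}$ of lattices in $\mathbb D_\tau[1/p]$. For $n=ue+i$, the line bundles $\Lambda_n/\Lambda_{n-1}$ and $\varpi_\fp^{-1}\Lambda_{n-1}/\Lambda_n$ are the $p^{-u}$-th powers of $\omega_{\sigma_n}$ and $\eta_{\sigma_n}$. At a geometric point, let $v_n$ be the homothety class of $\Lambda_n$.

For $i\in J$, let $i^+>i$ be the smallest integer such that exactly half of $[i,i^+]$ lies in $J$. It exists because $a\leqslant g/2$. We call $[i,i^+]$ an \emph{arc}. The map $i\mapsto i^+$ is injective with image outside $J$, and the interval $[i+1,i^+-1]$ is a disjoint union of shorter arcs. Define $W$ by the conditions
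\[v_{i-1}=v_{i^+}\qquad(i\in J).\]
Up to periodicity there are $a$ of them.

Impose the conditions in order of increasing length. Once those inside $[i,i^+]$ hold, we have $\varpi_\fp^r\Lambda_{i^+-1}=\Lambda_i$, where $2r=i^+-i-1$. The next condition is then the vanishing of the map of line bundles
\[\varpi_\fp^{r+1}:\Lambda_{i^+}/\Lambda_{i^+-1}\longrightarrow\Lambda_i/\Lambda_{i-1}.\]
So $W$ is closed and locally the zero set of $a$ functions. A shortest arc has $i^+=i+1$, and its condition defines $Z_{\sigma_{i+1}}$. Hence $W$ is proper.

At a geometric point of $Y$, the map $\psi^*$ embeds the chain $\Lambda^1_\bullet$ of $A_1$ in the chain $\Lambda^0_\bullet$ of $A_0$, with colength $1$. One has $t_{\sigma_n}=0$ if and only if $\Lambda_n^1=\Lambda^0_{n-1}$, and $s_{\sigma_n}=0$ if and only if $\Lambda^1_{n-1}=\varpi_\fp\Lambda_n^0$. So on $Y_J$
\begin{equation}\label{eq:YJ}
v^0_{n-1}=v^1_n\quad(n\in J),\qquad v_n^0=v^1_{n-1}\quad(n\notin J).
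\end{equation}
If $A_1$ satisfies the conditions for the arcs inside $[i,i^+]$, then $v^0_{i-1}=v^1_i=v^1_{i^+-1}=v^0_{i^+}$. This gives the inclusion in (ii) by induction. It also shows that $\pi_0(Y_J)$ lies in some $Z_\sigma$, so $Y_J$ is proper. Exchanging $A_0$ and $A_1$ in \eqref{eq:YJ} replaces $J$ by its complement, which completes (ii).

Over the perfection of $W$, multiplication by $\varpi_\fp^r$ identifies $\Lambda_{i^+}/\Lambda_{i^+-1}$ with $\varpi_\fp^{-1}\Lambda_{i-1}/\Lambda_i$. The $\delta_\sigma$ are numerically trivial. So $\lambda^{\sigma_{i^+}+\nu_i\sigma_i}$ is numerically trivial on $W$, where $\nu_i=\prod_{i<n\leqslant i^+}n_{\sigma_n}$. By \eqref{eq:kappa} there are rational numbers $c_i$ with $\kappa_{\sigma_i}/\nu_i<c_i<\kappa_{\sigma_{i^+}}$. A multiple of
\[\kappa-\sum_{i\in J\bmod g}c_i(\sigma_{i^+}+\nu_i\sigma_i)\]
then satisfies (iii).

It remains to bound $\dim W$. Computing $c_2(\End\cH_\sigma)$ from \eqref{eq:hodge} and from \eqref{eq:conj} gives $c_1(\lambda_\sigma)^2=n_\sigma^2c_1(\lambda_{\sigma'})^2$. Going round each cycle of $\sigma\mapsto\sigma'$, we find that $c_1(\lambda_\sigma)^2$ is torsion for every $\sigma\in\Sigma$. On $W$ the ample class $c_1(\lambda^\kappa)$ is numerically a combination of $d-a$ of the classes $c_1(\lambda_\sigma)$. So its $(d-a+1)$-st power vanishes, and $\dim W\leqslant d-a$.
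\end{proof}

\begin{prop}\label{prop:vanish}
For every $J\subset\Sigma_\fp$ there is a non-parallel $\mu\in\ZZ^\Sigma$ without zero entries, negative on $J$ and positive on $\Sigma_\fp\setminus J$, with the following property. Let $l\in\ZZ^{\Sigma^\fp}$ and let $N$ be sufficiently divisible. Put $\cG=\omega(l+N\mu)$ if $J=\Sigma_\fp$, and $\cG=\omega(l+N\mu)(-D)$ otherwise. Then the unit part of $\rH^\bullet(X^\tor,\cG)$ is torsion free, and its reduction is the unit part of $\rH^\bullet(X_\FF^\tor,\cG)$.
\end{prop}

\begin{proof}
By the long exact sequence for multiplication by $\varpi$ and Nakayama's lemma, it suffices to show that the unit part over $\FF$ lies in a single degree. For $J=\emptyset$ take $\mu=\kappa$ and use \eqref{eq:serre}. For $J=\Sigma_\fp$ take $\mu=-\kappa$ and use Serre duality and \eqref{eq:serre}.

Suppose that $0<a=\#J\leqslant g/2$, and take $W$ and $\mu$ from Lemma~\ref{lem:cycle}. Work over $\FF$ and write $\cG=\cG_0\otimes\cL^{N-1}$, with $\cL=\lambda^\mu$ and $\cG_0=\omega(l+\mu)(-D)$. The map $\varphi$ of $\cL$ is killed by the ideal of $Y_J$, so it factors through restriction to $Y_J$. From now on $\pi_0,\pi_1$ are restricted to $Y_J$. Then $\varphi$ and the trace give a map
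\[\theta:R\pi_{0*}\pi_1^*\cG_0\to\cG_0,\]
which is independent of $N$. The operator $T$ on $\rH^i(X^\tor_\FF,\cG)$ is pull-back to $Y_J$, followed by $\varphi^{N-1}$, followed by $\theta\otimes\cL^{N-1}$.

Define bounded coherent complexes by $\cE_0=\cG_0$ and $\cE_{r+1}=R\pi_{0*}L\pi_1^*\cE_r$. Iterating $\theta$ gives maps $\cE_r\to\cG_0$. By induction and the projection formula, the image of $T^r$ lies in the image of $\rH^i(\cE_r\otimes\cL^{N-1})$. The complex $\cE_a$ is supported on $W$. By Lemma~\ref{lem:cycle}(i), the local cohomology sheaves of $\cG_0$ along $W$ vanish outside degree $a$. So $\cE_a\to\cG_0$ factors through $\cE[-a]$ for a coherent sheaf $\cE$ supported on $W$ and independent of $N$. Since $\cL$ is ample on $W$, we get $T^a=0$ in all degrees other than $a$ when $N$ is large.

Finally let $g/2<\#J<g$. Take for $\mu$ the opposite of the vector attached to $\Sigma_\fp\setminus J$, and define $\cL$, $\cG_0$ and $\theta$ as before. By Grothendieck--Serre duality, the transpose of $T$ has the same form as $T$, with $\pi_0$ and $\pi_1$ exchanged, $\cL$ replaced by $\cL^{-1}$, and $\cG_0$ replaced by its Serre dual. The same argument applies to it, by the second half of Lemma~\ref{lem:cycle}(ii).
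\end{proof}

\section{Doubling and weight shifting}

We shall compare weight $1$ with two kinds of $\bT[U]$-modules whose Galois representations are understood.

\begin{defi}\label{def:basic}
A \emph{classical module} over $\cO_n$ is a module $L/\varpi^n$, where $L$ is the unit part of $\rH^i(X^\tor,\omega(l))$ or of $\rH^i(X^\tor,\omega(l)(-D))$, subject to the following conditions: $L$ is torsion free, $l$ has no zero entry, the entries of $l_\fp$ are multiples of $n\cdot\#\cO_n^\times$, and $i=0$ if $l$ is parallel.

A \emph{boundary module} is a module $\rH^\bullet(D_\FF,\omega(l))$ with $l_\fp=0$, on which $U$ acts as $\chi_1(\Frob_\fp)$ or as $\chi_2(\Frob_\fp)$.
\end{defi}

\subsection{Doubling in degree zero}\label{ss:zero}
Let $l\in\ZZ^{\Sigma^\fp}$ and $M=\rH^0(X_n,\omega(l))$. It is a submodule of the module $M^\ord$ of sections over the ordinary locus. Over that locus $Y_n$ is the disjoint union of the parts where $H$ is \'etale and where $H$ is multiplicative. Accordingly, on $M^\ord$ we have operators $U$ and $V$, commuting with $\bT$, such that
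\begin{equation}\label{eq:UV}
T_\fp=U+V,\qquad UV=\diam\fp.
\end{equation}
The $\mathbf q$-expansion of $Vf$ at $\mathrm{Tate}(\fa,\fb)$ is that of $f$ at $\mathrm{Tate}(\fp\fa,\fb)$. The exponents occurring in $V^rf$ therefore have $\fp$-adic valuation at least $v_\fp(\fa\fb)+r$. Such growth of exponents is also used in \cite[\S1.4]{DDW}.

\begin{lem}\label{lem:V}
If $f$ and $Vf$ both lie in $M$, then all $\mathbf q$-expansions of $f$ are constant. In particular, $f=0$ if it is a cuspform.
\end{lem}

\begin{proof}
Let $E=\{f\in M: Vf\in M\}$. For $f\in E$ we have $V^2f=T_\fp Vf-\diam\fp f\in M$ by \eqref{eq:UV}. So $V$ preserves $E$. As $V$ is injective and $E$ is finite, $E=V^rE$ for every $r$. This leaves only the exponent $0$.
\end{proof}

\begin{lem}\label{lem:lift}
The module $M+VM$ is stable under $U$, which acts invertibly on it. It is a subquotient of a classical module over $\cO_n$.
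\end{lem}

\begin{proof}
By \eqref{eq:UV}, $U$ maps the finite module $M+VM$ onto itself.

Each element of $\Sigma_\fp$ is a positive rational combination of the vectors $n_\sigma\sigma'-\sigma$, $\sigma\in\Sigma_\fp$. So for $y\in\ZZ_{>0}^{\Sigma_\fp}$ with sufficiently divisible entries, a product of Hasse invariants gives a section $h_y$ of $\lambda^y$ over $X_n$. Division by $h_y$ identifies $\rH^0(X_n,\omega(l+y))$ with a submodule $M_y$ of $M^\ord$ containing $M$. The map $\varphi$ of $\lambda^y$ vanishes where $H$ is multiplicative and respects $h_y$ where $H$ is \'etale. So $T$ acts on $M_y$ as $U$, and $M+VM=M+UM\subset M_y$.

If $\Sigma^\fp$ is empty, take $y$ parallel and large. Then all of $M_y$ lifts to $\cO$, by ampleness of the Hodge bundle (see \cite[Rem.~1.2 and Lem.~2.2]{DDW}).

Otherwise, note that $\bigcap_{\sigma\in\Sigma^\fp}Z_\sigma$ is non-empty \cite[Prop.~5.8]{DK}. Being stable under the Hecke correspondences prime to $p$, it meets every component of $X_\FF$. Fix $y_0$ as above. By Krull's intersection theorem, restriction to a sufficiently thick stratum $Z\subset X_n$ of type $\Sigma^\fp$ is injective on $M_{y_0}$. The Hasse invariants at $\fp$ are not zero divisors on $Z$. So for sufficiently divisible $N$, the $T$-equivariant restriction map $M_{N\kappa_\fp}\to\rH^0(Z,\omega(l+N\kappa_\fp))$ is injective on $M+VM$.

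The vectors $n_\sigma\sigma'+\sigma$, $\sigma\in\Sigma^\fp$, span $\QQ^{\Sigma^\fp}$. Hence the $b_\sigma$ trivialise the pair $\lambda^{N\kappa^\fp}$ on $Z$, and $M+VM$ embeds in $\rH^0(Z,\omega(l+N\kappa))$. Now $Z$ is closed in $X_n^{\min}$ and avoids the cusps. By Serre's theorem, sections over $Z$ extend to cuspforms over $\cO_n$, and these lift to $\cO$ by \eqref{eq:serre}.
\end{proof}

\subsection{Doubling in all degrees}
Decompose the augmentation ideal of the Hopf algebra of $A[\fp]$ under the action of $(\fo/\fp)^\times$. Let $\cI$ be the invariant part and, for an embedding $\tau$ of $\fo/\fp$, let $\cI_\tau$ be the $\tau$-isotypic part. These bundles have rank $q+1$, and we give them the map $\varphi=\psi^*$. Put $m^0=(p-1)\sum_\tau\widetilde\tau$, which is balanced.

\begin{lem}\label{lem:raynaud}
Let $\cI'=\bigotimes_\tau\cI_\tau^{\otimes(p-1)}$. For every pair $\cV$ over $\FF$ one has $\Phi(\cV\otimes\cI)\simeq\Phi(\cV\otimes\cI')$. Over $\FF$, the pair $\cI'$ has a filtration, split over the ordinary locus, whose graded pieces are null except for at most $2^g$ of the form $\cR_J^{m^0}$.
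\end{lem}

\begin{proof}
The map $A_0[\fp]\to A_1[\fp]$ factors through $H'=A_0[\fp]/H$. Let $\cL$ and $\cL_\tau$ be the analogues of $\cI$ and $\cI_\tau$ for $H'$. They are line bundles, because $Y$ is flat over $\cO$. The map $\varphi$ is the composite $\pi_1^*\cI_\tau\twoheadrightarrow\cL_\tau\hookrightarrow\pi_0^*\cI_\tau$, of rank $1$ at every point, and similarly for $\cI$.

By \cite[Thm.~1.4.1]{Ra}, multiplication $\bigotimes_\tau\cL_\tau^{p-1}\to\cL$ is an isomorphism. So there is a map $\pi_1^*\cI\to\pi_0^*\cI'$ whose composites with the multiplication $\cI'\to\cI$, in either order, are the maps $\varphi$. On cohomology we get maps in both directions whose composites are $T$. This proves the first assertion.

Work over $\FF$. The surjection of the augmentation ideal onto the cotangent space $\omega_A/\fp\omega_A$ gives a surjection $\cI_\tau\to\omega_{\widetilde\tau}$. The subbundle $\eta_{\widetilde\tau}$ of $\Lie A^\vee$ is killed by $\varpi_\fp$. So it lies in $\Lie(A[\fp]^\vee)=\mathrm{Hom}(A[\fp],\GG_a)$, and is a subbundle of $\cI_\tau$. Both maps are functorial.

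Over the ordinary locus these maps identify $\omega_{\widetilde\tau}$ and $\eta_{\widetilde\tau}$ with the analogues of $\cI_\tau$ for the connected part and the \'etale quotient of $A[\fp]$. Hence $\eta_{\widetilde\tau}\to\cI_\tau\to\omega_{\widetilde\tau}$ is zero there, and so everywhere. Both maps split canonically over the ordinary locus, since the connected part is open, closed and of multiplicative type.

Let $\cM_\tau$ be the middle homology of this complex. Where $t_{\widetilde\tau}\neq0$, the rank $1$ map $\varphi$ is non-zero on the quotient $\omega_{\widetilde\tau}$, so it kills $\ker(\cI_\tau\to\omega_{\widetilde\tau})$. Where $s_{\widetilde\tau}\neq0$, its image is $\eta_{\widetilde\tau}$. These two open sets have dense union in the reduced scheme $Y_\FF$, so $\cM_\tau$ is null. Now take the tensor product filtration on $\cI'$. A graded piece is null unless, for each $\tau$, its $p-1$ factors are all $\omega_{\widetilde\tau}$ or all $\eta_{\widetilde\tau}$.
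\end{proof}

For a module $M$ over $\bT[T_\fp]$, define its \emph{double} to be the $\bT[U]$-module
\[\widetilde M=M[U]/(U^2-T_\fp U+\diam\fp)=M\oplus UM.\]

\begin{prop}\label{prop:double}
Let $l\in\ZZ^{\Sigma^\fp}$, let $m\in\{0,1\}^{\Sigma_\fp}$ be balanced, and let $\cV=\cR_\emptyset^m\otimes\lambda^l$ over $\FF$.
\begin{enumerate}[(i)]
\item If $m=0$, then the double of $\rH^i(\cV)$ embeds in $\Phi^i(\cV\otimes\cI)$.
\item If $m\neq0,\one$, then $\Phi^i(\cV)$ embeds in $\Phi^i(\cV\otimes\cI)$.
\end{enumerate}
\end{prop}

\begin{proof}
The bundle $\cG=\omega(0)\otimes\cV$ lifts to the fine moduli space over $\cO$. We define maps of vector bundles there and check identities between them on the generic fibre. We then reduce modulo $\varpi$, descend, and take cohomology.

For a monomial $x$ in the $s_\sigma^{\pm1}$ and $t_\sigma^{\pm1}$, let $M[x]$ be the $\rH^i$ on $Y^{\min}_\FF$ of the direct image of the reduction of $x\,\pi_0^*\cG$. For $x=1,s^{-1},t$ it can be computed on $X_\FF^{\min}$, by Theorem~\ref{thm:diamond}.

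Let $w$ be the automorphism of $Y$ sending $A_0\to A_1$ to $A_1\to A_0/A_0[\fp]$. It exchanges the ideals $(s_\sigma)$ and $(t_\sigma)$. Since $\psi^*\pi_1^*\cG=s^{-1}t^m\pi_0^*\cG$, we have an isomorphism
\[\mathsf W=\psi^*w^*:M[x]\longrightarrow M[s^{-1}t^m\,w^*x].\]
On $\rH^i(\cV)$ one has $T=\tr\circ\mathsf W\pi_0^*$. Put $\beta=\prod\sigma(\varpi_\fp)^{m_\sigma}$. The square $\mathsf W^2$ is pull-back along $A\to A/A[\fp]$, which maps $\cG$ onto $q^{-1}\beta\cG$. So $q\beta^{-1}\mathsf W^2\pi_0^*=\pi_0^*\mathsf S$ for an automorphism $\mathsf S$ of $\rH^i(\cV)$. If $m=0$, then $\mathsf S=\diam\fp$.

On the generic fibre, both $\cI$ and $\pi_{0*}\cO_Y$ are the sheaf of functions on the set of lines in $A[\fp]$. In Raynaud's equations $x_\tau^p=\epsilon_\tau x_{\phi\circ\tau}$ for $H$, the invariant part of the augmentation ideal is generated by $\prod x_\tau^{p-1}$. Its value at non-zero points is $\prod\epsilon_\tau$, which generates the Fitting ideal $(t)$ of $\omega_H$. So restriction to $H$ is a map $\res:\cI\to\pi_{0*}(t\,\cO_Y)$. In the same way $\cL=s\,\cO_Y$. The inclusion $\cL\subset\pi_0^*\cI$ and the trace then give
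\[u:\pi_{0*}\cO_Y\to\pi_{0*}(s^{-1}\pi_0^*\cI)\to\cI.\]
Generically, $u(f)$ sends a line to the sum of the values of $f$ on the other lines. Thus $\res\circ u=\pi_0^*\tr-1$.

By construction, $T$ acts on $\rH^i(\cV\otimes\cI)$ as the composite
\[\rH^i(\cV\otimes\cI)\xrightarrow{\res}M[t]\xrightarrow{\mathsf W}M[t^m]\to M[1]\xrightarrow{u}\rH^i(\cV\otimes\cI).\]
Hence $\Phi^i(\cV\otimes\cI)$ is isomorphic to the part of $M[1]$ on which $U=\mathsf W\circ\res\circ u$ is invertible. Consider the maps $\iota_0=\pi_0^*$ and $\iota_1=q\mathsf W\pi_0^*$ from $\rH^i(\cV)$ to $M[1]$. We have $\res u\,\iota_0=q\pi_0^*$. The map $\iota_1$ factors through $q:M[s^{-1}]\to M[1]$, so
\begin{equation}\label{eq:key}
\res u\,\iota_1=q\,(\pi_0^*T-\mathsf W\pi_0^*),
\end{equation}
where $q$ now denotes the isomorphism $M[s^{-1}]\simeq M[t]$. Applying $\mathsf W$ gives
\[U\iota_0=\iota_1,\qquad U\iota_1=\iota_1T-\beta\,\iota_0\mathsf S.\]

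Let $m=0$. Then $(\iota_0,\iota_1)$ is a $\bT[U]$-linear map from the double of $\rH^i(\cV)$ to $M[1]$. Over $\FF$ we have $\tr\iota_0=q+1=1$ and $\tr\iota_1=qT=0$, whence $\tr U\iota_1=-\diam\fp$. So this map is injective. As $U$ is invertible on the double, (i) follows.

Let $m\neq0,\one$. Then $\beta$ and $q\beta^{-1}$ both vanish in $\FF$. In particular $U\iota_1=\iota_1T$, and it remains to see that $\iota_1$ is injective. If $\iota_1f=0$, then \eqref{eq:key} gives $\pi_0^*Tf=\mathsf W\pi_0^*f$ in $M[s^{-1}]$. Apply the map
\[M[s^{-1}]\xrightarrow{q\beta^{-1}\mathsf W}M[s^{-m}]\to M[s^{-1}]\xrightarrow{\tr}\rH^i(\cV).\]
The left side becomes $q\beta^{-1}T^2f=0$ and the right side becomes $(q+1)\mathsf Sf$. So $f=0$.
\end{proof}

\subsection{Weight shifting}
All pairs are now over $\FF$. For a $\bT[U]$-module $M$, let $\len M$ be the least length of a filtration of $M$ whose graded pieces are subquotients of finite direct sums of classical modules over $\FF$ and boundary modules. It is $\infty$ if there is no such filtration. If $M'\to M\to M''$ is exact, then $\len M\leqslant\len M'+\len M''$.

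The other primes above $p$ are handled by the device of \cite{ERX1,RX}.

\begin{lem}\label{lem:other}
Let $\cV$ be a pair on $X_\FF$, and let $\mu\in\ZZ^{\Sigma^\fp}$. Suppose that for every $l\in\ZZ^{\Sigma^\fp}$ one has $\len\Phi(\cV\otimes\lambda^{l+N\mu})\leqslant c$ for sufficiently divisible $N$. Then $\len\Phi(\cV\otimes\lambda^l)$ is bounded in terms of $c$ and $d$, for all $l\in\ZZ^{\Sigma^\fp}$.
\end{lem}

\begin{proof}
Let $c_I$ be the supremum of $\len\Phi(\cV\otimes\lambda^l|_Z)$ over all $l$ and all strata $Z$ of type $I$. Fix $l$ and $Z$. The vectors $n_\sigma\sigma'+\sigma$ for $\sigma\in I$ and $n_\sigma\sigma'-\sigma$ for $\sigma\in\Sigma^\fp\setminus I$ form a basis of $\QQ^{\Sigma^\fp}$. So, for sufficiently divisible $N$, we can pass from $\lambda^l|_Z$ to $\lambda^{l+N\mu}|_Z$ by multiplying or dividing by one power of each $b_\sigma$, $\sigma\in I$, and of each $h_\sigma$, $\sigma\in\Sigma^\fp\setminus I$.

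The former are isomorphisms of pairs. The latter are injective, with cokernel a pair of the same form on a stratum of type $I\cup\{\sigma\}$. Finally, the Koszul resolution of $\cV\otimes\lambda^{l+N\mu}|_Z$ involves $2^{\#I}$ pairs $\cV\otimes\lambda^{l'+N\mu}$, with $l'$ independent of $N$. Hence
\[c_I\leqslant2^{\#I}c+\sum_{\sigma\in\Sigma^\fp\setminus I}c_{I\cup\{\sigma\}},\]
and descending induction on $I$ bounds $c_\emptyset$.
\end{proof}

\begin{prop}\label{prop:shift}
For all balanced $m\neq0$, all $J\subset\Sigma_\fp$ and all $l\in\ZZ^{\Sigma^\fp}$, the number $\len\Phi(\cR_J^m\otimes\lambda^l)$ is bounded in terms of $d$.
\end{prop}

\begin{proof}
Let $c(m)$ be the supremum over $J$ and $l$. We omit the factor $\lambda^l$ where it plays no role, and ``bounded'' means bounded in terms of $d$.

\emph{Step 1: moves.} Suppose that $m_\sigma\geqslant1$, and put $m^\sigma=m-\sigma+n_\sigma\sigma'$, which is balanced. Let $\cV=\cR_J^{m-\sigma}$. In the tensor product of \eqref{eq:conj} with $\cV$, each outer term is null or of the form $\cR_{J'}^{m^\sigma}$. Hence $\len\Phi(\cV\otimes\cH_\sigma)\leqslant2c(m^\sigma)$. Now tensor \eqref{eq:hodge} with $\cV$.
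\begin{enumerate}[(a)]
\item If $m_\sigma\geqslant2$, then one outer term is null and the other is $\cR_J^m$. So $c(m)\leqslant2c(m^\sigma)$. If moreover $m_{\sigma'}\geqslant1$, then one outer term coming from \eqref{eq:conj} is null too, and $\Phi(\cR_J^m)\simeq\Phi(\cR_J^{m^\sigma})$.
\item If $m_\sigma=1$, then the connecting map $\partial_\sigma:\Phi^\bullet(\cV\otimes\eta_\sigma)\to\Phi^{\bullet+1}(\cV\otimes\omega_\sigma)$ has kernel and cokernel with $\len\leqslant2c(m^\sigma)$.
\end{enumerate}
We call the passage from $m$ to $m^\sigma$ in (a) a \emph{move}. It costs a factor $2$ if it fills a zero entry, and nothing otherwise.

\emph{Step 2: $m\geqslant\one$ and $m\neq\one$.} Fix $\sigma_0\in\Sigma_\fp$. Moves transform $m$ into $\one+r\sigma_0$ with $r\geqslant1$. Sending one unit once round the cycle replaces $r$ by $r+q-1$. Since $m$ is balanced, the class of $r$ modulo $q-1$ does not depend on $m$. So $\Phi(\cR_J^m\otimes\lambda^l)$ is independent of $m$ in this range.

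Let $\mu$ be as in Proposition~\ref{prop:vanish}. By \eqref{eq:twist} we get
\[\Phi(\cR_J^m\otimes\lambda^{l+N\mu^\fp})\simeq\Phi(\lambda^{l+N\mu})\]
for sufficiently divisible $N$. This has $\len\leqslant3$, by Proposition~\ref{prop:vanish}, the sequences \eqref{eq:boundary} and Lemma~\ref{lem:boundary}(ii). Lemma~\ref{lem:other} then bounds $c(m)$.

\emph{Step 3: $m=\one$.} This vector is balanced exactly when $p-1$ divides $e_\fp$. Moves take $\one^\sigma$ to $\one+(q-1)\sigma$, filling at most one zero. So $c(\one^\sigma)$ is bounded, and all the maps $\partial_\sigma$ have bounded kernel and cokernel. It is therefore enough to treat $J=\Sigma_\fp$. By Lemma~\ref{lem:other}, we may replace $l$ by $l'=l+N\kappa^\fp$ with $N$ sufficiently divisible. The composite
\[\partial:\Phi^i(\cR^\one_{\Sigma_\fp}\otimes\lambda^{l'})\longrightarrow\Phi^{i+g}(\cR_\emptyset^\one\otimes\lambda^{l'})\]
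of the $g$ maps $\partial_\sigma$ has bounded kernel. We claim that $\partial=0$ for $i>0$.

The sequences \eqref{eq:conj} give a map of complexes in degrees $[-g,0]$
\[\bigotimes_{\sigma\in\Sigma_\fp}[\omega_\sigma\to\cH_\sigma]\longrightarrow\bigotimes_{\sigma\in\Sigma_\fp}[\omega_\sigma\xrightarrow{h_\sigma}\omega_{\sigma'}^{n_\sigma}],\]
which is the identity in degree $-g$. The source is a resolution of $\cR^\one_{\Sigma_\fp}$, split over the ordinary locus. Up to sign, $\partial$ is induced by its projection to the term of degree $-g$. The target is the Koszul resolution of a line bundle on $Z=\bigcap_{\sigma\in\Sigma_\fp}Z_\sigma$. So $\partial$ factors through $\rH^i(Z,\cL\otimes\lambda^{N\kappa^\fp})$ for a fixed line bundle $\cL$. On $Z$ the $b_\sigma$ show that $\lambda_\sigma$ is torsion for $\sigma\in\Sigma_\fp$. Hence $\lambda^{\kappa^\fp}$ is ample on $Z$, which proves the claim.

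For $i=0$, note that the map $\varphi$ of $\cR^\one_{\Sigma_\fp}$ vanishes where $H$ is \'etale. So $T$ acts on the exponents of $\mathbf q$-expansions as $V$ did in \S\ref{ss:zero}. Elements of $\Phi^0$ lie in the image of every power of $T$, and thus have constant expansions. Hence $\Phi^0$ embeds in a boundary module, and $c(\one)$ is bounded.

\emph{Step 4: induction on the number $z$ of zero entries of $m$.} The case $z=0$ is done, so let $z\geqslant1$. If some $m_\sigma\geqslant2$, make one move at each of $\sigma,\sigma',\sigma'',\dots$ until a zero is filled. This bounds $c(m)$ by induction.

There remain the vectors $m\in\{0,1\}^{\Sigma_\fp}$ with $z$ zeros, for which we use a second induction on $\sum i\,m_{(\tau,i)}$. Proposition~\ref{prop:double}(ii) and Lemma~\ref{lem:raynaud} give $\len\Phi(\cR_\emptyset^m)\leqslant2^gc(m+m^0)$. Using (b) to remove the elements of $J$ one at a time, we get
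\[c(m)\leqslant2^gc(m+m^0)+2\sum_{\sigma:\ m_\sigma=1}c(m^\sigma).\]
The vector $m+m^0$ has either fewer than $z$ zeros, or $z$ zeros and an entry at least $2$. So the first term is bounded.

Given $\sigma$ with $m_\sigma=1$, let $\xi$ be the first of $\sigma',\sigma'',\dots$ with $m_\xi=0$. Moves take $m^\sigma$ to $m-\sigma+\nu\xi$, filling at most one zero, where $\nu$ is the product of the integers $n_\sigma,n_{\sigma'},\dots$ met before $\xi$. The new vector has $z$ zeros. If $\nu>1$, it has already been treated. If $\nu=1$, then $\sigma=(\tau,i)$ and $\xi=(\tau,i')$ with $i'<i$, and the second induction applies. Both inductions have a bounded number of steps.
\end{proof}

\begin{cor}\label{cor:len}
Let $l\in\ZZ^{\Sigma^\fp}$. The double of $\rH^\bullet(X_\FF^\tor,\omega(l))\oplus\rH^\bullet(X_\FF^\tor,\omega(l)(-D))$ has $\len$ bounded in terms of $d$.
\end{cor}

\begin{proof}
For the double of $\rH^\bullet(\lambda^l)$, combine Proposition~\ref{prop:double}(i), Lemma~\ref{lem:raynaud} and Proposition~\ref{prop:shift}. On $\rH^\bullet(D_\FF,\omega(l))$, the polynomial $U^2-T_\fp U+\diam\fp$ equals $(U-\chi_1(\Frob_\fp))(U-\chi_2(\Frob_\fp))$. So the double of this module is an extension of two boundary modules. Doubling is exact, and \eqref{eq:boundary} gives the result.
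\end{proof}

\section{Pseudo-representations in weight $1$}

\subsection{Ordinary modules}
The following is a variant of the notion of ordinarity in \cite{CS} and \cite[\S3.1]{DDW}. We extend $\tr P$ linearly to the group algebra.

\begin{defi}\label{def:ord}
A finite $\bT[U]$-module $M$ on which $U$ is invertible is \emph{ordinary} if the image of $\bT$ in $\End(M)$ carries a Hecke compatible pseudo-representation $P$ such that, with $U'=\diam\fp U^{-1}$, the following hold on $M$ for all $\gamma\in\rG_F$, $h\in\rI_\fp$ and $r\in\ZZ$:
\begin{align}
&P(h\Frob_\fp^r)=(U^r+U'^r,\diam\fp^r),\label{eq:O1}\\
&\tr P\big(\gamma(h-1)(\Frob_\fp-U)\big)=0.\label{eq:O2}
\end{align}
\end{defi}

By the Chebotarev density theorem, a Hecke compatible pseudo-representation over a $\bT$-algebra that is finite over $\cO$ is unique and takes values in the image of $\bT$. So ordinary modules are stable under finite direct sums as well as subquotients.

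\begin{lem}\label{lem:ord}
Classical modules and boundary modules are ordinary.
\end{lem}

\begin{proof}
For a boundary module take $P=(\chi_1+\chi_2,\chi_1\chi_2)$.

Let $L$ and $l$ be as in Definition~\ref{def:basic}. If $l$ is not parallel, the boundary cohomology vanishes in characteristic $0$, since the units act through a non-trivial character. By \cite{Ha}, $L\otimes\overline K$ is then a sum of eigenspaces belonging to cuspforms of weight $(1+2|l_\sigma|)_\sigma$. If $l$ is parallel, then $L$ consists of holomorphic forms, and Eisenstein series may also occur.

Let $\rho$ be the Galois representation of one of these eigensystems. At $\fp$ it is crystalline, with Hodge--Tate weights $\pm l_\sigma$ and with Frobenius eigenvalues given by the Hecke polynomial \cite{Sa,Sk}. As $T$ is a unit, weak admissibility shows that $\rho|_{\rG_{F_\fp}}$ has a quotient character $\theta=\theta_0\epsilon$. Here $\theta_0$ is unramified and sends $\Frob_\fp$ to the unit root $\alpha$ of
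\[Y^2-TY+\diam\fp\prod_{\sigma\in\Sigma_\fp}\sigma(\varpi_\fp)^{2|l_\sigma|},\]
and $\epsilon$ is a product of powers, with exponents $-|l_\sigma|$, of the conjugates of the Lubin--Tate character of $\varpi_\fp$. The character $\det\rho$ is unramified at $\fp$, with value $\diam\fp$ at $\Frob_\fp$. With $\theta'=\det\rho/\theta$, we have for $h,h'\in\rG_{F_\fp}$
\[\tr\rho(h)=\theta(h)+\theta'(h),\qquad(\rho(h)-\theta'(h))(\rho(h')-\theta(h'))=0.\]

The algebra generated by $\bT$ and $T$ on $L$ is reduced and torsion free, and it contains $\alpha$ by Hensel's lemma. So the $\rho$ glue to a pseudo-representation over it, satisfying the corresponding trace identities. The conditions on $l_\fp$ give $\epsilon\equiv1$ and $\alpha\equiv T$ modulo $\varpi^n$. This yields \eqref{eq:O1} and \eqref{eq:O2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}
Assume first that $\Gamma$ is neat, and use the notation of \S\ref{ss:zero}. By Lemmas~\ref{lem:lift} and~\ref{lem:ord}, the module $M+VM$ is ordinary. Let $P$ be its pseudo-representation and let $f\in M$. By \eqref{eq:UV} we have $U'f=Vf$. So \eqref{eq:O1} gives $P(\Frob_\fp)=(T_\fp,\diam\fp)$ on $M$, and shows that $\det P$ is unramified at $\fp$.

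For $\gamma\in\rG_F$ and $h\in\rI_\fp$ put
\begin{equation}\label{eq:ab}
a=\tr P(\gamma(h-1)),\qquad b=\tr P(\gamma(h-1)\Frob_\fp).
\end{equation}
Then \eqref{eq:O2} says that $b=aU$. Applying this to $Vf$ gives
\[V(bf)=\diam\fp\,af\in M.\]
On the image of $M$ in $\rH^0(D_n,\omega(l))$, the pseudo-representation $P$ agrees with $(\chi_1+\chi_2,\chi_1\chi_2)$, by uniqueness. The latter is unramified at $\fp$ by Lemma~\ref{lem:boundary}, so $b$ kills this image. Thus $bf$ is a cuspform, and Lemma~\ref{lem:V} gives $bf=0$. Hence $af=0$. So $P$ is unramified at $\fp$ on $M$, and we pass to the limit over $n$.

For general $\Gamma$, the forms embed in those of a neat level which differs from $\Gamma$ only above one auxiliary rational prime. This proves the theorem with $S$ enlarged. Two different auxiliary primes give the same pseudo-representation, by Chebotarev's theorem, so the statement holds for $S$ itself.\qed

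\subsection{Proof of Theorem~\ref{thm:all}}\label{ss:proofall}
Let $M$ be the module in the statement. The ring
\[\widetilde\TT=\overline\TT[U]/(U^2-T_\fp U+\diam\fp)\]
acts faithfully on $\widetilde M$. It is the image of $\bT[U]$, because it is finite and $T_\fp=U+U'$. By Corollary~\ref{cor:len} and Lemma~\ref{lem:ord}, $\widetilde M$ has a filtration of length $c_0$, bounded in terms of $d$, whose associated graded module is ordinary. The annihilator $\cN_0\subset\widetilde\TT$ of this graded module satisfies $\cN_0^{c_0}=0$.

Let $\cN_0'$ be the image of $\cN_0$ under the $\overline\TT$-linear involution exchanging $U$ and $U'$. Put $\cN=\overline\TT\cap(\cN_0+\cN_0')$, so that $\cN^{2c_0}=0$. The pseudo-representation $P$ of the graded module has values in $\overline\TT/(\overline\TT\cap\cN_0)$, and we reduce it modulo $\cN$. The elements $U^r+U'^r$ lie in $\overline\TT$, so \eqref{eq:O1} gives (i).

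Lift the elements \eqref{eq:ab} to $\overline\TT$. By \eqref{eq:O2} we have $b-aU\in\cN_0$, and hence $b-aU'\in\cN_0'$. Thus $a(U-U')\in\cN_0+\cN_0'$. Multiplying by $U-U'$ gives $a(T_\fp^2-4\diam\fp)\in\cN$, which is (ii).\qed

\subsection{Non-Eisenstein ideals}
We prove Theorem~\ref{thm:exact} by the patching strategy of \cite[\S6]{CG} and \cite[\S5]{ERX2}. Theorem~\ref{thm:all} supplies the dimension bound, and Theorem~\ref{thm:zero} the conclusion. By Theorem~\ref{thm:all} and its proof, $\rhobar$ is unramified above $p$ and comes from a cuspform in characteristic $0$. In particular it is totally odd.

\emph{Deformation rings.} By \cite[Prop.~3.2.5]{Ki} there are an integer $r$ and pairwise disjoint sets $Q_N$, $N\geqslant1$, of $r$ primes $v\notin S$ with the following properties. For $v\in Q_N$ one has $\Norm(v)\equiv1\pmod{p^N}$, and $\rhobar(\Frob_v)$ has distinct eigenvalues. Let $R_N$ be the universal $\FF$-algebra for deformations of $\rhobar$ with determinant $\det\rhobar$ which are unramified outside $S\cup Q_N$ and above $p$. Then a power series ring over $R_N$ in $4\#S-1$ variables is generated by $r-d+\#S-1$ elements over the completed tensor product of the local framed deformation rings at the primes of $S$.

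Each of these local rings has dimension $3$. This is clear for the unramified rings above $p$, and follows from \cite[Thm.~2.5]{Sh} at the other primes. Therefore
\begin{equation}\label{eq:hilbert}
\dim_\FF R_N/\fm_{R_N}^x=O(x^{r-d})\quad\text{as }x\to\infty,\text{ uniformly in }N.
\end{equation}

\emph{Complexes.} Let $\Delta_N\simeq(\ZZ/p^N)^r$ be the corresponding quotient of $\prod_{v\in Q_N}(\fo/v)^\times$, with generators $\delta_v$. Let $\Gamma_N\subset\Gamma$ consist of the elements that are upper triangular modulo $Q_N$ and whose ratio of diagonal entries is trivial in $\Delta_N$. Let $\bT_N$ be generated by $\Delta_N$ and the Hecke operators outside $S\cup Q_N$. The compactified variety of level $\Gamma_N$ is an \'etale $\Delta_N$-cover of that of Iwahori level at $Q_N$.

Let $C_0$ be the $\cO$-dual of $R\Gamma(X^\tor,\omega(0))_\fm$. Let $C_N$ be the $\cO$-dual of the analogous complex of level $\Gamma_N$, localised at $\fm$ and at a choice of $U_v$-eigenvalue for each $v\in Q_N$. It is a perfect complex of $\cO[\Delta_N]$-modules in degrees $[-d,0]$. The usual comparison at Taylor--Wiles primes (see \cite[\S5]{ERX2} or \cite[Lem.~6.25]{KT}) gives a Hecke equivariant isomorphism $C_N\otimes^L_{\cO[\Delta_N]}\cO\simeq C_0$. The module $\rH^0(C_N)$ is Pontryagin dual to a summand of the forms of weight $1$ and level $\Gamma_N$ with coefficients in $K/\cO$.

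Patching along a non-principal ultrafilter gives a complex $C_\infty$ of finite free modules over $\Lambda=\cO[[\ZZ_p^r]]$, in degrees $[-d,0]$, with $C_\infty\otimes_\Lambda\cO\simeq C_0$. Every sequence $(x_N)$ of endomorphisms of the $C_N$ in the derived category gives an endomorphism $x_\infty$ of $C_\infty$, compatibly with sums and products.

\begin{lem}\label{lem:acyclic}
The complex $C_\infty$ is a resolution of $\rH^0(C_\infty)$.
\end{lem}

\begin{proof}
Apply \S\ref{ss:proofall} in level $\Gamma_N$, for each $\fp\mid p$, and localise at $\fm$. All the maps used commute with $\Delta_N$, and the boundary modules vanish at $\fm$. On the classical modules, local-global compatibility at $v\in Q_N$ shows that $\delta_v+\delta_v^{-1}$ is the trace of an element of inertia at $v$. The discriminants $T_\fp^2-4\diam\fp$ are units, and the diamond operators factor through a finite group independent of $N$.

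Using \cite[Thm.~2.22]{Ch}, we obtain an ideal $\cN_N\subset\bT_N$ and a map $R_N\to\bT_N/\cN_N$ whose image contains the $\delta_v+\delta_v^{-1}$, such that a power of $\cN_N$ independent of $N$ kills $\rH^\bullet(C_N\otimes^L\FF)$. The $(d+1)$-st power of that power is zero on $C_N\otimes^L\FF$ in the derived category of $\FF[\Delta_N]$-modules.

Consider the $\Lambda$-algebra generated by $\prod_N\bT_N$ on $\rH^\bullet(C_\infty\otimes\FF)$, and let $B$ be its quotient by a minimal prime. This is a complete local domain, finite over $\Lambda/\varpi$. Elements of $\prod_N\cN_N$ act nilpotently, so they vanish in $B$. We get a map $\prod_NR_N\to B$. As $B$ is a domain with finite residue field, this map factors through a local homomorphism from an ultraproduct of the $R_N$, and hence through its completion $R_\infty$.

By \eqref{eq:hilbert}, $R_\infty$ is Noetherian of dimension at most $r-d$. Its image contains $\delta+\delta^{-1}$ for each standard generator $\delta$ of $\ZZ_p^r$, so $B$ is finite over $R_\infty$. Thus $\rH^\bullet(C_\infty\otimes\FF)$ has codimension at least $d$ over $\Lambda/\varpi$. A complex of finite free modules of length $d$ over a regular local ring, whose cohomology has codimension at least $d$, is a resolution of its top cohomology \cite[Lem.~6.2]{CG}. So $C_\infty\otimes\FF$ is exact in negative degrees. By Nakayama's lemma, so is $C_\infty$.
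\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $n$. Call $N$ \emph{good} if every endomorphism of $C_N$ which vanishes on $\rH^0(C_N)$ induces zero on $C_0\otimes^L\cO_n$. Choose a counterexample $x_N$ for each $N$ that is not good, and put $x_N=0$ otherwise. Then $x_\infty$ vanishes on $\rH^0(C_\infty)$, so it is homotopic to zero by Lemma~\ref{lem:acyclic}. Hence the good $N$ form a set of the ultrafilter, and there are infinitely many of them.

Let $N$ be good. Every relation between the $T_\fp$, $\fp\mid p$, and the Hecke operators outside $S\cup Q_N$ that holds on forms of level $\Gamma_N$ then holds on $\bigoplus_{n'\leqslant n}\rH^\bullet(X^\tor_{n'},\omega(0))_\fm$. By Theorem~\ref{thm:zero}, the Hecke algebra of this module carries a pseudo-representation $P$ which is unramified at $\fq$, with $P(\Frob_\fq)=(T_\fq,\diam\fq)$, for all $\fq\notin S\cup Q_N$ and all $\fq\mid p$.

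Two good values of $N$ give the same $P$, by Chebotarev's theorem. Since the $Q_N$ are disjoint, the same properties hold at the primes of $Q_N$. Passing to the limit over $n$ gives a pseudo-representation over $\TT_\fm$. As $\rhobar$ is absolutely irreducible, \cite[Thm.~2.22]{Ch}, applied to the Galois group of the maximal extension of $F$ unramified outside $S$ and above $p$, gives $\rho_\fm$.
\end{proof}

\end{document}
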